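\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Special matchings in arbitrary Bruhat intervals]
{A characterization of special matchings in arbitrary Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bruhat order, Coxeter group, special matching,
Kazhdan--Lusztig polynomial}

\begin{document}

\begin{abstract}
We characterize the special matchings of every Bruhat interval of every
Coxeter group by a condition on dihedral cosets, and thereby prove a
conjecture of Gaetz and Gao. We deduce that special matchings always
compute the Kazhdan--Lusztig $R$-polynomials. This was previously known
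for lower intervals and in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

A special matching is an order-theoretic substitute for multiplication
by a Coxeter generator. Brenti \cite{Bre04} introduced these matchings
in order to compute the polynomials of Kazhdan and Lusztig \cite{KL}
from the Bruhat order alone. Two questions have guided the subject since
then: which matchings are special, and whether each of them can replace
a generator in the recursion for the $R$-polynomials.

For lower intervals $[e,w]$, both questions are settled. The recursion
was proved in \cite{Bre04,BCM1,Del}, and its parabolic version in
\cite{Mar}. Caselli and Marietti \cite{CM1,CM2} classified the special
matchings: by the main theorem of \cite{CM2}, they are given by formulas
$a\cdot b\cdot c\mapsto a\cdot N(b)\cdot c$, where $N$ is a matching
inside a standard parabolic subgroup of rank at most two.

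For general intervals, the answers have been confined to particular
groups. In type $A$, Caselli and Marietti \cite{CM3,CM4} have recently
classified the special matchings and deduced the recursion, which Brenti
had conjectured in \cite{Bre03}. They point out in \cite{CM4} that both
questions remain open for arbitrary Coxeter groups. Gaetz and Gao
\cite{GG} showed that special matchings are automorphisms of the
undirected Bruhat graph. They proved the converse for symmetric groups
and right-angled groups, and conjectured it in general
\cite[Conjecture~1.6]{GG}.

Here we put no restriction on the group or on the interval. We show that
a matching is special exactly when it preserves the dihedral cosets
through its edges, we prove the conjecture of Gaetz and Gao, and we
prove Brenti's recursion for all Coxeter groups, in the ordinary and in
the parabolic setting. We also determine when the formula of \cite{CM2}
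defines a special matching of an arbitrary interval.

Our description of all special matchings is by local conditions and not
by a closed formula. The closed formulas of \cite{CM2} and \cite{CM3}
cannot serve this purpose: both miss a special matching of an interval
of length three in type $\widetilde A_2$ (Example~\ref{example}).

The original motivation for special matchings was the Combinatorial
Invariance Conjecture, a proof of which appears in the recent preprint
\cite{OAI}. That statement compares isomorphic intervals, while the
intervals in Brenti's recursion are in general not isomorphic. We do not
use it. The one deep result we need is the monotonicity of
Kazhdan--Lusztig polynomials, and it enters only in Section~\ref{sec:KL}.

\section{Statements of main results}

Throughout, $(W,S)$ is a Coxeter system with $|S|\geq 2$, and $T$ is its
set of reflections. The \emph{Bruhat graph} $\Gamma$ has vertex set $W$,
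with an edge $x\sim y$ whenever $x^{-1}y\in T$. We write $\Gamma(u,v)$
for the undirected subgraph induced on the Bruhat interval $[u,v]$.

We write $x\lhd y$ when $y$ covers $x$. A \emph{matching} of $[u,v]$ is
an involution $M$ of $[u,v]$ such that $M(x)\lhd x$ or $M(x)\rhd x$ for
each $x$. It is \emph{special} if $M(x)\leq M(y)$ whenever $x\lhd y$ and
$M(x)\neq y$.

\begin{defi}
A \emph{dihedral reflection subgroup} is a subgroup generated by two
distinct reflections. A \emph{dihedral coset} is a coset $xW'$ of a
maximal dihedral reflection subgroup $W'$. We call an interval
\emph{dihedral} if it is contained in a dihedral coset.
\end{defi}

\begin{mainthm}\label{A}
Let $u<v$ in $W$ and let $M$ be a matching of $[u,v]$. The following are
equivalent.
\begin{enumerate}
\item $M$ is special.
\item If a dihedral coset $C$ contains a pair $\{x,M(x)\}$, then $M$
maps $C\cap[u,v]$ to itself.
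\item $M$ is an automorphism of $\Gamma(u,v)$.
\item $P_{x,y}=P_{M(x),y}$ for all $x,y\in[u,v]$ with $M(y)\lhd y$.
\item For all $x,y\in[u,v]$ with $M(y)\lhd y$,
\[
R_{x,y}=\begin{cases}
R_{M(x),M(y)}&\text{if }M(x)\lhd x,\\
(q-1)R_{x,M(y)}+qR_{M(x),M(y)}&\text{if }M(x)\rhd x.
\end{cases}
\]
\end{enumerate}
\end{mainthm}

The equivalence of (1) and (3) is the conjecture of Gaetz and Gao. The
implication from (1) to (5) is Brenti's conjecture, extended to all
Coxeter groups. Its parabolic version is Theorem~\ref{parabolic}.

\begin{defi}
A \emph{dihedral system} for $[u,v]$ is a nonempty set $E$ of edges of
the Hasse diagram of $[u,v]$ with the following property: if a dihedral
coset $C$ contains an edge of $E$, then the edges of $E$ contained in
$C$ partition $C\cap[u,v]$.
\end{defi}

\begin{mainthm}\label{B}
Sending a matching to its set of edges is a bijection from the special
matchings of $[u,v]$ to the dihedral systems for $[u,v]$. A special
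matching of $[u,v]$ is determined by its values at the elements $x$ for
which $[u,x]$ is dihedral.
\end{mainthm}

The third result carries the construction of \cite{CM2} over to
arbitrary intervals. A dot in a product indicates that lengths add, and
$W_H$ is the subgroup generated by $H\subseteq S$.

\begin{defi}
A \emph{splitting} of $v\in W$ is a quadruple $\mathcal F=(a,b,c,N)$
such that $v=a\cdot b\cdot c$, $b\in W_H$ for some $H\subseteq S$ with
$|H|\leq2$, and $N$ is a special matching of $[e,b]$. If $x=a'b'c'$ with
$a'\leq a$, $b'\leq b$ and $c'\leq c$, we call $a'N(b')c'$ an
\emph{$\mathcal F$-partner} of $x$. Lengths need not add in these last
two products.
\end{defi}

\begin{mainthm}\label{C}
Let $\mathcal F=(a,b,c,N)$ be a splitting of $v$, and let $u\leq v$. The
following are equivalent.
\begin{enumerate}
\item[(i)] Every $x\in[u,v]$ has a unique $\mathcal F$-partner
$M_{\mathcal F}(x)$, and $M_{\mathcal F}$ is a special matching of
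$[u,v]$.
\item[(ii)] Every $x\in[u,v]$ with $[u,x]$ dihedral has a unique
$\mathcal F$-partner, and the partner of $u$ is greater than $u$.
\end{enumerate}
If $b\in S$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $u$ has a unique $\mathcal F$-partner, and it is greater
than $u$.
\end{enumerate}
\end{mainthm}

For $u=e$ and $b=s\in S$, condition (iii) says that every generator
below both $a$ and $c$ commutes with $s$. This is the condition that
\cite{CM2} expresses through $s$-complementary sets.

\section{Notation, definitions and background}

Our general reference is \cite{BB}. We use the Subword Property, the
Strong Exchange Property and the Lifting Property freely. We put
$\ell(x,y)=\ell(y)-\ell(x)$, and write $x\to y$ if $x\sim y$ and
$\ell(x,y)>0$. In that case $x<y$. Each $y$ has exactly $\ell(y)$
incoming edges. The \emph{left} and \emph{right labels} of an edge
$\{x,y\}$ are the reflections $yx^{-1}$ and $x^{-1}y$.

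The following facts are consequences of the shellability of Bruhat
intervals; see \cite{BW} and \cite[\S2.7]{BB}.

\begin{lem}\label{shell}
An interval of length two has exactly two middle elements. If $u<y$, any
two coatoms of $[u,y]$ are joined by a sequence of coatoms in which
consecutive terms cover a common element of $[u,y]$.
\end{lem}

Given a matching $M$, we say that $x$ \emph{goes up} if $M(x)\rhd x$,
and that it \emph{goes down} otherwise. Special matchings have their own
Lifting Property; see \cite[Lemma~3.1]{CM2}.

\begin{lem}\label{lift}
Let $M$ be a special matching of $[u,v]$, and let $x\leq y$ in $[u,v]$.
If $x$ and $y$ both go up or both go down, then $M(x)\leq M(y)$. If $x$
goes up and $y$ goes down, then $M(x)\leq y$ and $x\leq M(y)$, and $M$
restricts to a special matching of $[x,y]$.
\end{lem}

We need three results of Dyer; see \cite{Dy90} and
\cite[Theorem~1.4, Lemma~3.1, Remark~3.2]{Dy91}.

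\begin{thm}\label{dyer}\leavevmode
\begin{enumerate}
\item Two distinct reflections lie in a unique maximal dihedral
reflection subgroup.
\item If $t_1,t_2,t_3,t_4\in T$ and $t_1t_2=t_3t_4\neq e$, then these
four reflections generate a dihedral reflection subgroup.
\item A dihedral reflection subgroup $W'$ has a canonical structure of
Coxeter group of rank two, with reflections $W'\cap T$. Each coset $xW'$
has a unique shortest element $x_0$, and $w\mapsto x_0w$ is an
isomorphism from the directed Bruhat graph of $W'$ onto the directed
graph induced on $xW'$.
\end{enumerate}
\end{thm}

For a dihedral coset $C=x_0W'$, the \emph{level} $\ell_C(x_0w)$ is the
length of $w$ in $W'$. Two elements of $C$ are adjacent exactly when
their levels have opposite parity, and the edge points to the higher
level. Every level other than the lowest and the highest has two
elements.

Finally, we recall some properties of the polynomials $R_{x,y}$ and
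$P_{x,y}$; see \cite[Chapter~5]{BB}. Both equal $1$ if $x=y$, and both
are nonzero exactly when $x\leq y$. If $x<y$, then
$\deg P_{x,y}<\ell(x,y)/2$. Moreover,
\begin{align}
q^{\ell(x,y)}P_{x,y}(q^{-1})&=\sum_{x\leq z\leq y}R_{x,z}(q)P_{z,y}(q),
\label{KL}\\
R_{x,y}(q^{-1})&=(-q)^{-\ell(x,y)}R_{x,y}(q).\label{Rsym}
\end{align}
It is also well known that
\begin{equation}\label{Rder}
R_{x,y}(1)=\delta_{x,y},\qquad
R'_{x,y}(1)=\begin{cases}1&\text{if }x\to y,\\0&\text{otherwise.}\end{cases}
\end{equation}
These values follow by induction from the defining recursion, applied
with $s\in S$ such that $ys<y$. If $xs<x$, then $R_{x,y}=R_{xs,ys}$. If
$xs>x$, then $R'_{x,y}(1)=\delta_{x,ys}+R'_{xs,ys}(1)$, and $x\to y$
holds exactly when $x=ys$ or $xs\to ys$.

The next theorem is due to Irving \cite{Irv} and to Braden and
MacPherson \cite{BM} for finite and affine Weyl groups. Plaza \cite{Pla}
proved it for all Coxeter groups, building on \cite{EW}.

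\begin{thm}[Monotonicity]\label{mono}
If $x\leq x'\leq y$, then $P_{x,y}-P_{x',y}$ has nonnegative
coefficients.
\end{thm}

\section{Preliminary results}

The first lemma collects consequences of Theorem~\ref{dyer}. Parts (3)
and (4) are the mechanism by which Dyer \cite{Dy91} recovers the Bruhat
graph from the Bruhat order.

\begin{lem}\label{cosets}\leavevmode
\begin{enumerate}
\item If $x\sim y\sim z$ and $x\neq z$, then a unique dihedral coset
contains $x$, $y$ and $z$.
\item A dihedral coset containing three vertices of a $4$-cycle of
$\Gamma$ contains the fourth.
\item If $x,p_1,p_2,z_1,z_2,y$ are distinct and
$x\sim p_i\sim z_j\sim y$ for all $i,j$, then $x\sim y$.
\item If $x\to y$ and $\ell(x,y)>1$, there are distinct
$p_1,p_2,z_1,z_2$ with $x\to p_i\to z_j\to y$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Theorem~\ref{dyer}(1) for $y^{-1}x$ and $y^{-1}z$. By
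Theorem~\ref{dyer}(2), every $4$-cycle lies in some dihedral coset, so
(2) follows from the uniqueness in (1).

In (3), let $C$ be the dihedral coset containing $p_1,z_1,p_2$. By (2)
it contains $x$ and $z_2$, and then $y$. Since $x$ and $y$ are joined by
a path of length three in $C$, their levels have opposite parity.

In (4), let $C$ range over the dihedral cosets containing $x$ and $y$.
By (1), every other edge at $x$ or at $y$ lies in exactly one of them.
Counting incoming edges gives
\[
\ell(x)=\sum_C\ell_C(x),\qquad \ell(y)-1=\sum_C(\ell_C(y)-1).
\]
Hence $\ell_C(y)-\ell_C(x)>1$ for some $C$. This difference is odd, so
it is at least three. Take the two elements of $C$ of level
$\ell_C(x)+1$ and the two of level $\ell_C(x)+2$.
\end{proof}

\begin{lem}\label{coatoms}
If a dihedral coset $C$ contains $y$ and all coatoms of $[u,y]$, then it
contains $[u,y]$.
\end{lem}

\begin{proof}
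Let $u\leq z\lhd x\lhd y$, and let $x'$ be the other middle element of
$[z,y]$. Three vertices of the cycle $z,x,y,x'$ lie in $C$, so $z\in C$.
Thus $C$ contains all coatoms of $[u,x]$, and we conclude by induction
on $\ell(u,y)$.
\end{proof}

The uniqueness statements in Theorems~\ref{B} and~\ref{C} both come from
the following lemma.

\begin{lem}\label{branch}
Let $E$ be a set of edges of $\Gamma$ with the following property.
\begin{itemize}
\item[$(\dagger)$] If $x\to y$ in $[u,v]$, $\{y,y^*\}\in E$ and
$x\neq y^*$, then there is an edge $\{x,x^*\}\in E$ with $x^*\sim y^*$
and $x^*\neq y$.
\end{itemize}
Let $y$ be minimal among the elements of $[u,v]$ lying on two distinct
edges $\{y,y_1\}$ and $\{y,y_2\}$ of $E$. Then $[u,y]$ is contained in
the dihedral coset $C$ containing $y_1,y,y_2$.
\end{lem}

\begin{proof}
Let $x\notin\{y_1,y_2\}$ be a coatom of $[u,y]$. By minimality, $x$ lies
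on at most one edge of $E$. So $(\dagger)$ gives a single element
$x^*\neq y$ adjacent to $x$, $y_1$ and $y_2$. The cycle $y,y_1,x^*,y_2$
shows that $x^*\in C$. The cycle $y,y_1,x^*,x$ then shows that $x\in C$.
Now apply Lemma~\ref{coatoms}.
\end{proof}

\section{Main results}

This section contains the combinatorial part of Theorem~\ref{A} and the
proofs of Theorems~\ref{B} and~\ref{C}. The implication
(1)$\Rightarrow$(3) is due to Gaetz and Gao \cite{GG}; we include a
proof for completeness.

\begin{thm}\label{comb}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of
Theorem~\ref{A} are equivalent.
\end{thm}

\begin{proof}
(3)$\Rightarrow$(2). Let $C$ contain $x$ and $M(x)$, and let $y$ be a
further element of $C\cap[u,v]$. By parity, $y$ is adjacent to one of
$x$ and $M(x)$, say to $x$. Then $x,y,M(y),M(x)$ is a $4$-cycle, so
$M(y)\in C$.

\smallskip
(2)$\Rightarrow$(3). Let $x\sim y$ in $[u,v]$, with $y\neq M(x)$. The
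dihedral coset containing $M(x),x,y$ also contains $M(y)$. Inside it,
$M(x)$ and $M(y)$ are joined by a path of length three, so they are
adjacent.

\smallskip
(1)$\Rightarrow$(3). Let $x\to y$ in $[u,v]$. We prove $M(x)\sim M(y)$
by induction on $\ell(x,y)$.

Suppose $x\lhd y$. We may assume $M(x)\neq y$, so that $M(x)\leq M(y)$.
This is a covering relation unless $x$ goes down and $y$ goes up. In
that case, let $z\neq x$ be the other middle element of $[M(x),y]$.
Since $M$ is special, $M(x)\lhd z$ gives $x\leq M(z)$, and $z\lhd y$
gives $M(z)\leq M(y)$. Hence each of $x,z$ is covered by each of
$y,M(z)$, and these last two are distinct and covered by $M(y)$.
Lemma~\ref{cosets}(3) yields $M(x)\sim M(y)$.

If $\ell(x,y)>1$, take $p_i,z_j$ as in Lemma~\ref{cosets}(4). They lie
in $[u,v]$, and $M(x)\sim M(p_i)\sim M(z_j)\sim M(y)$ by induction.
Lemma~\ref{cosets}(3) applies again.

\smallskip
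(3)$\Rightarrow$(1). As in \cite{CM3}, call a covering relation
$x\lhd y$ \emph{forbidden} if $x$ goes up, $y$ goes down and
$M(x)\neq y$. If $x\lhd y$ is not forbidden and $M(x)\neq y$, then
$M(x)$ is shorter than $M(y)$ and adjacent to it, so $M(x)<M(y)$. It is
therefore enough to exclude forbidden relations.

Suppose there is one, and choose it with upper element $y$ of least
length. Within $[u,v]$ we have the following two rules, the first by (3)
and the second by minimality.
\begin{itemize}
\item[(a)] If $z\lhd z'$ both go up or both go down, then
$M(z)\lhd M(z')$.
\item[(b)] If $z\lhd z'$, $z$ goes up, $z'$ goes down and
$\ell(z')<\ell(y)$, then $M(z)=z'$.
\end{itemize}
Put $m=M(y)$. Let $X$ consist of $m$ and of the coatoms of $[u,y]$ that
go down. We claim that an element $z\in[u,y]$ covered by some $x\in X$
is covered by two elements of $X$.

Suppose that $z$ goes up. Then $z\lhd m$. This is clear if $x=m$, and
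otherwise $z=M(x)\lhd m$ by (b) and (a). Now (a) gives $M(z)\lhd y$. So
$m$ and $M(z)$ are two elements of $X$ covering $z$.

Suppose that $z$ goes down. Then $[M(z),m]$ is an interval of length
two. This is clear if $x=m$, and otherwise $M(z)\lhd M(x)\lhd m$ by (a).
Let $p$ be a middle element of this interval. If $p$ goes up, then
$z\lhd M(p)\lhd y$ by (a), and $M(p)\in X\setminus\{m\}$. If $p$ goes
down, then $p=z$ by (b), and so $z\lhd m$. The two choices of $p$ thus
give two distinct elements of $X$ covering $z$. The claim is proved.

By Lemma~\ref{shell}, an element $z$ as in the claim is covered by no
other coatom of $[u,y]$. The connectivity statement of the same lemma
then shows that $X$ contains all coatoms of $[u,y]$. But the lower
element of the forbidden relation is a coatom outside $X$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{comb}, the edges of a special matching form a dihedral
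system. Conversely, let $E$ be a dihedral system. Two edges with a
common vertex lie in a dihedral coset, so the edges of $E$ are pairwise
disjoint. Suppose $\{x,x'\}\in E$, and let $y\neq x'$ be a neighbour of
$x$ in $\Gamma(u,v)$. Some dihedral coset contains $x',x,y$, so $y$ lies
on an edge of $E$. As $\Gamma(u,v)$ is connected and $E$ is nonempty,
$E$ is the set of edges of a matching. This matching satisfies (2), so
it is special.

If $M\neq M'$ are special matchings, the union of their sets of edges
satisfies $(\dagger)$, by (3). Lemma~\ref{branch} shows that $[u,y]$ is
dihedral when $y$ is minimal with $M(y)\neq M'(y)$.
\end{proof}

For a splitting $\mathcal F=(a,b,c,N)$ of $v$, let $E_{\mathcal F}$ be
the set of pairs $\{a'b'c',\,a'N(b')c'\}$ with $a'\leq a$, $b'\leq b$
and $c'\leq c$. These are edges of $\Gamma(e,v)$, and the partners of
$x$ are its neighbours along them.

\begin{lem}\label{split}
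Let $\mathcal F=(a,b,c,N)$ be a splitting of $v$, and let $u\leq v$.
\begin{enumerate}
\item Every $x\leq v$ has a partner of length at most $\ell(x)+1$.
\item $E_{\mathcal F}$ satisfies $(\dagger)$. If $b\in S$, the edge
$\{x,x^*\}$ can be chosen to share its left or its right label with
$\{y,y^*\}$.
\item If every $x\in[u,v]$ has a unique partner $M(x)$, and this partner
lies in $[u,v]$, then $M$ is a special matching of $[u,v]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use a factorization $x=a'\cdot b'\cdot c'$ given by the Subword
Property.

For (2), let $y=a'b'c'$ and $y^*=a'N(b')c'$. Concatenate reduced words
for $a'$, $b'$ and $c'$. By the Strong Exchange Property, which holds
for nonreduced words too, $x$ arises by deleting one letter. (Compare
the treatment of middle multiplication in \cite{GG}.)

If the letter is in $a'$, then $x=(ta')b'c'$ with $t\in T$ and $ta'<a'$.
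We take $x^*=ty^*$, and the right labels agree. If the letter is in
$c'$, the symmetric choice makes the left labels agree. Otherwise
$x=a'b''c'$ with $b''\to b'$, and we take $x^*=a'N(b'')c'$. The elements
$N(b'')$ and $N(b')$ of $W_H$ have lengths of opposite parity. Since
$|H|\leq2$, they differ by a reflection, so $x^*\sim y^*$. In all three
cases, $x^*=y$ would force $x=y^*$. If $b\in S$, the third case itself
forces $x=y^*$, and so does not occur.

In (3), $M$ is an involution with $x\sim M(x)$. It is a matching by (1),
applied to $x$ and to $M(x)$. It is an automorphism of $\Gamma(u,v)$ by
(2). Hence it is special by Theorem~\ref{comb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (i) implies (ii), and (ii) implies (iii). By
Lemmas~\ref{branch} and~\ref{split}, condition (ii) is equivalent to
\begin{itemize}
\item[(ii$'$)] every $x\in[u,v]$ has a unique partner, and the partner
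of $u$ is greater than $u$.
\end{itemize}
We prove (ii$'$)$\Rightarrow$(i), and then (iii)$\Rightarrow$(ii$'$) for
$b\in S$, each by induction on $\ell(a)+\ell(c)$. If $a=c=e$, the only
partner of $x$ is $N(x)$, and Lemma~\ref{lift} gives the result. Passing
to inverses if necessary, we may therefore assume $c\neq e$.

Choose $r\in S$ with $cr<c$, and let $u_0$ be the smaller of $u$ and
$ur$. By the Lifting Property, $[u_0,v]$ is a union of pairs $\{x,xr\}$.
The larger element of each pair lies in $[u,v]$, and the smaller lies in
$[u_0,vr]$. The quadruple $\mathcal F'=(a,b,cr,N)$ is a splitting of
$vr$. Since $[e,c]=[e,cr]\cup[e,cr]r$, we have
\begin{equation}\label{union}
E_{\mathcal F}=E_{\mathcal F'}\cup E_{\mathcal F'}\,r .
\end{equation}
In particular, $E_{\mathcal F}$ is stable under right multiplication by
$r$. Under either hypothesis, $u$ has a unique partner $u^*>u$. It
follows that $u_0$ has a unique $\mathcal F$-partner. This partner is
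greater than $u_0$, because if $u_0=ur$, then
$\ell(u^*r)\geq\ell(u)>\ell(u_0)$.

\smallskip
(ii$'$)$\Rightarrow$(i). By stability under $r$, every $x\in[u_0,v]$ has
a unique $\mathcal F$-partner $M(x)$, and $M(xr)=M(x)r$. Thus (ii$'$)
holds for $\mathcal F'$ and $[u_0,vr]$. By induction, $M$ maps
$[u_0,vr]$ to itself, and hence maps $[u_0,v]$ to itself. By
Lemma~\ref{split}(3), it is a special matching of $[u_0,v]$. It
restricts to $[u,v]$ by Lemma~\ref{lift}.

\smallskip
(iii)$\Rightarrow$(ii$'$). By induction and the implication just proved,
$\mathcal F'$ defines a special matching $M'$ of $[u_0,vr]$. Suppose
that some $y\in[u_0,v]$ has two $\mathcal F$-partners, and take $y$
minimal. Then $y<yr$. By \eqref{union}, we have $yr\leq vr$, and the two
partners are
\[
y_1=M'(y)\quad\text{and}\quad y_2=M'(yr)r.
\]
As $y_1\neq y_2$, the edges of $M'$ at $y$ and at $yr$ have different
left labels. By Lemma~\ref{split}(2), they have the same right label
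$t$. So $y_1=yt$, $y_2=yrtr$ and $t\neq rtr$.

Let $W'$ be the maximal dihedral reflection subgroup containing $r$ and
$t$, and put $C=yW'$. It contains these two edges, as well as $y_2$.
Lemma~\ref{branch} gives $u_0\in C$. Since $u_0r\leq yr$, both $u_0$ and
$u_0r$ lie in $C\cap[u_0,vr]$. This set is stable under $M'$ by
Theorem~\ref{comb}.

Any two edges of $M'$ in $C$ are joined by an edge of $\Gamma$, so they
share a label by Lemma~\ref{split}(2). Each of them differs in its left
label from at least one of the edges at $y$ and $yr$. Hence each of them
has right label $t$. By \eqref{union}, both $u_0t$ and $u_0rtr$ are then
$\mathcal F$-partners of $u_0$, a contradiction.
\end{proof}

For lower intervals, factorizations account for all special matchings
\cite{CM2}. This fails for general intervals.

\begin{exa}\label{example}
Let $W$ have type $\widetilde A_2$, with $S=\{p,r,s\}$. Let $u=rs$ and
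$v=srpsr$. The interval $[u,v]$ has atoms $rps$ and $rsr=srs$, and
coatoms $rpsr$ and $srps$. Each atom is below each coatom. The pairs
\[
\{rs,\ rps\},\qquad\{srs,\ srps\},\qquad\{rpsr,\ srpsr\}
\]
form a special matching $M$, with $M(u)u^{-1}=rpr$ and $M(v)v^{-1}=s$.
No proper standard parabolic subgroup contains both of these
reflections.

Suppose $v=a\cdot b\cdot c$ and $M(v)=a\cdot N(b)\cdot c$, with
$b\in W_H$, $|H|\leq2$ and $N(b)\lhd b$. The element $v$ has only one
reduced word, and $M(v)$ is obtained by deleting its first letter. So
$a=e$. The formula of \cite{CM2} would then give $M(x)x^{-1}\in W_H$ for
all $x\in[u,v]$, which is false.

In type $A$, every special matching has the form
$x\mapsto{}_Jx\,s'\,{}^J\!x$, where $s'\in J\subseteq S$ and
$x={}_Jx\cdot{}^J\!x$ is the parabolic decomposition with ${}_Jx\in W_J$
\cite{CM3}. Such a map has all its left labels in $W_J$. For our
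matching this forces $J=S$, and so $M(u)=us'$. This is also false, since
$u^{-1}M(u)=sps$.
\end{exa}

\section{The recursion for the $R$-polynomials}\label{sec:KL}

We complete the proof of Theorem~\ref{A} by showing
(1)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(1). Differentiating
\eqref{KL} at $q=1$ and using \eqref{Rder}, we obtain
\begin{equation}\label{CP}
\ell(x,y)P_{x,y}(1)-2P'_{x,y}(1)=\sum_{z\,:\,x\to z}P_{z,y}(1)
\qquad(x\leq y).
\end{equation}
This device is familiar from the Carrell--Peterson criterion for
rational smoothness \cite{Car}; see also \cite{Kob}.

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(4)}]
Fix $y\in[u,v]$ going down. We prove $P_{x,y}=P_{M(x),y}$ for all
$x\in[u,v]$ going up, by descending induction on $\ell(x)$. Put
$x'=M(x)$. If $x\not\leq y$, both polynomials vanish. Otherwise
$x\lhd x'\leq y$ by Lemma~\ref{lift}.

We claim that $M$ restricts to a bijection
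\[
\{z\in[u,v]: x\to z,\ z\neq x'\}\longrightarrow\{z\in[u,v]: x'\to z\}.
\]
Since $M$ is an automorphism of $\Gamma(u,v)$, only the directions of
the edges need checking. Let $z$ be in the first set. If
$\ell(x,z)\geq3$, then $\ell(M(z))>\ell(x')$. If $x\lhd z$, the same
inequality holds because $M$ is special. Conversely, if $x'\to z$, then
$\ell(M(z))>\ell(x)$ and $M(z)\neq x'$. This proves the claim.

For $z$ in the first set, both $z$ and $M(z)$ are longer than $x$, so
$P_{z,y}=P_{M(z),y}$ by induction. All nonzero terms of \eqref{CP}, for
$x$ and for $x'$, are indexed by elements of $[u,v]$. Hence the
right-hand side for $x$ exceeds the one for $x'$ by exactly
$P_{x',y}(1)$. With $d=\ell(x,y)$, this reads
\[
\bigl(dP_{x,y}(1)-2P'_{x,y}(1)\bigr)
-\bigl((d-1)P_{x',y}(1)-2P'_{x',y}(1)\bigr)=P_{x',y}(1).
\]
Writing $P_{x,y}-P_{x',y}=\sum_ic_iq^i$, we get
\[
\sum_i(d-2i)\,c_i=0.
\]
The degree bound gives $c_i=0$ unless $d-2i>0$, and Theorem~\ref{mono}
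gives $c_i\geq0$. So every $c_i$ is zero.
\end{proof}

The next step is linear algebra in the spirit of the Hecke algebra
actions of \cite{BCM1,BCM2}.

\begin{proof}[Proof of \textup{(4)}$\Rightarrow$\textup{(5)}]
Let $\tau$ be an indeterminate, and put
\[
r_{x,y}=\tau^{-\ell(x,y)}R_{x,y}(\tau^2),\qquad
h_{x,y}=\tau^{\ell(x,y)}P_{x,y}(\tau^{-2}).
\]
Let $V$ be the free $\mathbb Z[\tau,\tau^{-1}]$-module with basis
$(m_x)_{x\in[u,v]}$. Define an additive map $\iota\colon V\to V$ by
\[
\iota(f(\tau)m_y)=f(\tau^{-1})\sum_xr_{x,y}m_x.
\]
By \eqref{KL}, $\iota$ fixes each of the vectors
$k_y=\sum_xh_{x,y}m_x$.

Let $L$ be the span of the vectors $m_{M(x)}+\tau m_x$, for $x$ going
up. A vector lies in $L$ exactly when, for each such $x$, its
coefficient of $m_x$ is $\tau$ times its coefficient of $m_{M(x)}$. By
(4), $k_y\in L$ whenever $y$ goes down. By unitriangularity, these
vectors $k_y$ form a basis of $L$. Hence $\iota(L)\subseteq L$.

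Let $x$ and $y$ go up. Since $\iota(m_{M(y)}+\tau m_y)\in L$, we have
\[
r_{x,M(y)}+\tau^{-1}r_{x,y}=\tau\,r_{M(x),M(y)}+r_{M(x),y}.
\]
By \eqref{Rsym}, the substitution $\tau\mapsto-\tau^{-1}$ fixes all the
polynomials $r$. So we also have
\[
r_{x,M(y)}-\tau\,r_{x,y}=-\tau^{-1}r_{M(x),M(y)}+r_{M(x),y}.
\]
Subtracting gives $r_{M(x),M(y)}=r_{x,y}$, and then
$r_{x,M(y)}=(\tau-\tau^{-1})r_{x,y}+r_{M(x),y}$. In terms of $q=\tau^2$,
\[
R_{M(x),M(y)}=R_{x,y},\qquad R_{x,M(y)}=(q-1)R_{x,y}+qR_{M(x),y}.
\]
These are the two cases of (5).
\end{proof}

\begin{proof}[Proof of \textup{(5)}$\Rightarrow$\textup{(1)}]
Let $x\lhd y$ with $M(x)\neq y$. If $x$ and $y$ both go up or both go
down, then $R_{M(x),M(y)}=R_{x,y}\neq0$, so $M(x)\leq M(y)$. If $x$ goes
down and $y$ goes up, this inequality is obvious. If $x$ goes up and $y$
goes down, then neither $x$ nor $M(x)$ is below $M(y)$. In this case (5)
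gives $R_{x,y}=0$, which is impossible.
\end{proof}

We end with the parabolic recursion, proved for lower intervals by
Marietti \cite{Mar}. Let $J\subseteq S$. Let $W^J$ be the set of
shortest elements of the cosets $zW_J$, and let $z\mapsto z^J$ be the
projection onto $W^J$, which preserves the Bruhat order. For
$\xi\in\{-1,q\}$ and $x,y\in W^J$, the parabolic $R$-polynomials of
Deodhar \cite{Deo} are given by
\begin{equation}\label{deo}
R^{J,\xi}_{x,y}=\sum_{z\in xW_J}(-\xi)^{\ell(x,z)}R_{z,y}.
\end{equation}

\begin{thm}\label{parabolic}
Let $u<v$ in $W^J$. Let $M$ be a special matching of $[u,v]$ such that
$M(x)\in W^J$ whenever $x\in W^J$ goes down. Then, for all
$x,y\in[u,v]\cap W^J$ with $M(y)\lhd y$,
\[
R^{J,\xi}_{x,y}=\begin{cases}
R^{J,\xi}_{M(x),M(y)}&\text{if }M(x)\lhd x,\\[2pt]
(q-1)R^{J,\xi}_{x,M(y)}+qR^{J,\xi}_{M(x),M(y)}
&\text{if }x\lhd M(x)\in W^J,\\[2pt]
(q-1-\xi)R^{J,\xi}_{x,M(y)}&\text{if }M(x)\notin W^J.
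\end{cases}
\]
\end{thm}

\begin{proof}
The sets $F_p=pW_J\cap[u,v]$, for $p\in[u,v]\cap W^J$, partition
$[u,v]$. The sum in \eqref{deo} may be restricted to $F_x$. We first
determine the action of $M$ on these sets, using Lemma~\ref{lift}.

Let $z$ go up, and put $p=z^J$ and $p'=M(z)^J$, so that $p\leq p'$. If
$p'$ goes up, then $p'\leq z$, whence $p'=p$. If $p'$ goes down, then
$M(p')\leq z$ and $M(p')\in W^J$, whence $M(p')\leq p\leq p'$. In all
cases $p'\in\{p,M(p)\}$. It follows that $F_x$ is stable under $M$ when
$M(x)\notin W^J$.

Now suppose that $p\lhd M(p)$ both lie in $W^J$, and let $z\in F_p$. If
$z$ went down, we would have $M(p)\leq z$, and so $M(p)\leq p$. Thus $z$
goes up and $M(p)\leq M(z)$. By the previous paragraph,
$M(z)\in F_{M(p)}$. In the other direction, $M(p)w\mapsto pw$, for
$w\in W_J$, injects $F_{M(p)}$ into $F_p$. Hence $M$ is a bijection from
$F_p$ to $F_{M(p)}$ that raises lengths by one.

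The first two cases now follow by summing Theorem~\ref{A}(5) over $F_x$.
In the third case, $F_x$ is a union of pairs $z\lhd M(z)$. For each
pair,
\begin{align*}
R_{z,y}-\xi R_{M(z),y}&=(q-1-\xi)R_{z,M(y)}+qR_{M(z),M(y)}\\
&=(q-1-\xi)\bigl(R_{z,M(y)}-\xi R_{M(z),M(y)}\bigr),
\end{align*}
because $q=-\xi(q-1-\xi)$. Multiply by $(-\xi)^{\ell(x,z)}$ and sum over
the pairs.
\end{proof}

\end{document}
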